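\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Provable gains from the two-copy probing of non-commuting Pauli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A joint measurement on two copies of a state probes the magnitudes of all Pauli expectation values at once. Simon \emph{et al.} combined this ``double'' scheme with measurements of commuting groups and reported numerical gains on up to eight qubits. We prove that the gain can be exponential. For certain observables and states on $q$ qubits, the double scheme has a mean squared error at least $2^{q/5}$ times smaller than that of every adaptive single-copy Clifford protocol with the same large budget. The separation comes from new bounds on the fractional number of commuting groups needed to cover the Pauli operators with expectation value at least $\epsilon$ in magnitude. Using random symplectic lattices, we show that this number can reach $\epsilon^{-3.36}$; the best previous exponent was $2.076$. We also show that it never exceeds $\epsilon^{-1}e^{1/\epsilon-1}$, whereas the best previous general bound grew with $q$. The double scheme and commuting groups therefore suffice to estimate any $p$ Pauli operators to fixed accuracy with $O(\log p)$ shots, for any number of qubits.
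\end{abstract}

\section{Introduction}
\label{sec:intro}

Many quantum algorithms end by estimating an observable $\hat O=\sum_{i=1}^p c_i\hat P_i$, a sum of $p$ Pauli strings (PS) on $q$ qubits, from a limited number $M$ of shots. One shot can serve several PS if they commute. The cost thus depends on how well the PS can be arranged into commuting groups.

Single-copy protocols typically select these groups by optimization \cite{Verteletskyi,Crawford,Xu26}, possibly adaptively as in AEQuO \cite{Shlosberg}, or draw them at random as in classical shadows \cite{Huang20}. Two-copy protocols \cite{Huang21,Chen,King} use the fact that all the operators $\hat P_i\otimes\hat P_i$ commute. Measuring them reveals the magnitude of every $\langle\hat P_i\rangle$, but not its sign. Simon \emph{et al.}\ \cite{Simon} share the budget between this double scheme and commuting groups with a Bayesian rule, and outperform AEQuO on some Hamiltonians with up to eight qubits. Yano \emph{et al.}\ \cite{Yano} found a gain over qubit-wise grouping at coarse accuracy. In both works the evidence for the gain is numerical.

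How large the gain can be, and how much the signs can cost, both depend on one quantity. Let $\chi(\epsilon)$ be the largest fractional number of commuting groups needed to cover the PS with $|\langle\hat P\rangle|\geq\epsilon$, over all states and all $q$ (see Sec.~\ref{sec:theory}). King \emph{et al.}\ \cite{King} conjectured that $\chi(\epsilon)=O(\epsilon^{-2})$. The general bound they proved is $(2q+1)^{1/\epsilon^2}$, which does not show that $\chi(\epsilon)$ is finite. The conjectured scaling holds for product states \cite{Senge}. Stempin \emph{et al.}\ \cite{Stempin} disproved it in general, obtaining $\chi(\epsilon)=\Omega(\epsilon^{-2.07598})$ by amplifying a seven-string example from Ref.~\cite{Xu24}. These are, to our knowledge, the best bounds to date.

We improve both. In Sec.~\ref{sec:theory} we prove that
\begin{equation}
\label{eq:main}
\epsilon^{-3.36}\;\leq\;\chi(\epsilon)\;\leq\;\epsilon^{-1}e^{1/\epsilon-1},
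\end{equation}
where the lower bound holds for small $\epsilon$ and the upper bound for all $\epsilon\in(0,1]$. In Sec.~\ref{sec:algorithm} the upper bound yields a protocol that uses only the measurements of Ref.~\cite{Simon} and whose number of shots is independent of $q$. In Sec.~\ref{sec:results} the examples behind the lower bound yield an exponential gain over every single-copy Clifford protocol, AEQuO included. Whether $\chi(\epsilon)$ is polynomial in $1/\epsilon$, as asked in Ref.~\cite{Stempin}, remains open.

\section{Theory}
\label{sec:theory}

Let $\hat P_1,\dots,\hat P_p$ be distinct non-identity PS, let $\hat\rho$ be a state, and write $\mu_i=\tr(\hat\rho\hat P_i)$. A \emph{group} is a set of pairwise commuting PS, and a \emph{schedule} is a probability distribution over groups. The \emph{coverage} $x_i$ is the probability that the group drawn from a schedule contains $\hat P_i$. The smallest value of $1/\min_i x_i$ over all schedules is the fractional chromatic number $\chi_{\rm f}$ of the graph that joins anticommuting PS. The quantity $\chi(\epsilon)$ is the supremum of $\chi_{\rm f}$ over all $q$, all states, and all lists with $|\mu_i|\geq\epsilon$ for every $i$.

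We first show that large expectation values guarantee a good schedule (Sec.~\ref{ssec:upper}). We then construct examples in which all groups are small (Sec.~\ref{ssec:lower}).

\subsection{Coverage independent of the number of qubits}
\label{ssec:upper}

Define $f(\mu)=|\mu|\,e^{1-1/|\mu|}$ on $[-1,1]$, with $f(0)=0$. This function is even, continuously differentiable and increasing in $|\mu|$, and $f(1)=1$. For $\mu>0$,
\begin{equation}
\label{eq:f}
\mu f'(\mu)=\Big(1+\frac1\mu\Big)f(\mu),
\qquad
f''(\mu)=\frac{e^{1-1/\mu}}{\mu^3}>0,
\end{equation}
so $f$ is strictly convex.

\begin{theorem}
\label{thm:upper}
For every state and every list of PS there is a schedule with $x_i\geq f(\mu_i)$ for all $i$. In particular, $\chi(\epsilon)\leq 1/f(\epsilon)=\epsilon^{-1}e^{1/\epsilon-1}$.
\end{theorem}

The idea is to project onto an eigenspace of one PS. This erases the expectation values of the PS that anticommute with it, but the others gain enough to compensate.

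\begin{proof}
The coverage vectors of all schedules form a compact convex set. By the separating hyperplane theorem, it suffices to show that for all weights $w_i\geq0$ and all states
\begin{equation}
\label{eq:dual}
F(\hat\rho):=\sum_i w_i f\big(\tr(\hat\rho\hat P_i)\big)\;\leq\;\max_{\text{groups }g}\ \sum_{i\in g}w_i .
\end{equation}
Since $F$ is convex, it has a pure maximizer $|\psi\rangle$. Put $\nu_i=\langle\hat P_i\rangle_\psi$ and discard the PS with $w_i\nu_i=0$. This leaves $F(\psi)$ unchanged and does not increase $F$ elsewhere, so $\psi$ is still a maximizer. Replacing $\hat P_i$ by $-\hat P_i$ where needed, we may assume that all $\nu_i>0$. We will show that the remaining PS commute, which gives Eq.~\eqref{eq:dual} because $f\leq1$.

As in the see-saw method of Ref.~\cite{Xu24}, we linearize $F$. With $\hat H=\sum_i w_if'(\nu_i)\hat P_i$, convexity gives $F(\phi)\geq F(\psi)+\langle\hat H\rangle_\phi-\langle\hat H\rangle_\psi$ for every state $\phi$. Hence $\psi$ maximizes $\langle\hat H\rangle$ and is an eigenvector of $\hat H$.

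Suppose that some pair anticommutes. Among the PS that anticommute with at least one other, let $\hat P_j$ have the largest $\nu_j$. Let $\mathcal A$ be the set of indices of the PS that anticommute with $\hat P_j$, so that $\nu_i\leq\nu_j$ for $i\in\mathcal A$. We also have $\nu_j<1$, since otherwise $\nu_i=0$ on $\mathcal A$. Split $\hat H=\hat A+\hat C$, where $\hat A$ contains the terms in $\mathcal A$, and consider the normalized state
\begin{equation}
|\psi'\rangle=\frac{(1+\hat P_j)|\psi\rangle}{\sqrt{2(1+\nu_j)}} .
\end{equation}
Since $\hat C$ commutes with $\hat P_j$, we have $\langle\hat C\rangle_{\psi'}=\langle\hat C+\hat C\hat P_j\rangle_\psi/(1+\nu_j)$. Moreover, $2\hat C\hat P_j=\hat H\hat P_j+\hat P_j\hat H$ and $\psi$ is an eigenvector of $\hat H$, so $\langle\hat C\hat P_j\rangle_\psi=\nu_j\langle\hat A+\hat C\rangle_\psi$. Together with Eq.~\eqref{eq:f}, this gives
\begin{equation}
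\label{eq:gain}
\langle\hat C\rangle_{\psi'}-\langle\hat C\rangle_\psi
=\frac{\nu_j}{1+\nu_j}\langle\hat A\rangle_\psi
=\sum_{i\in\mathcal A}\frac{1+1/\nu_i}{1+1/\nu_j}\,w_if(\nu_i)
\;\geq\;\sum_{i\in\mathcal A}w_if(\nu_i).
\end{equation}
Now bound each term of $F(\psi')$ outside $\mathcal A$ from below by its tangent at $\nu_i$. The bound is strict for $i=j$, whose expectation value moves from $\nu_j$ to $1$. Therefore
\begin{equation}
F(\psi')>\sum_{i\notin\mathcal A}w_if(\nu_i)+\langle\hat C\rangle_{\psi'}-\langle\hat C\rangle_\psi\;\geq\;F(\psi),
\end{equation}
which contradicts the maximality of $\psi$.
\end{proof}

\subsection{Large expectation values without large groups}
\label{ssec:lower}

If $p$ PS anticommute pairwise, every group has one member, and the $|\mu_i|$ cannot all exceed $p^{-1/2}$. Much larger expectation values are possible if groups of size $p^{o(1)}$ are allowed.

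\begin{theorem}
\label{thm:lower}
Let $\kappa_0=3e\ln2/2^{3/4}=3.3610\ldots$ and fix $2\leq\kappa<\kappa_0$. For every large $q$ there are $p\geq2^{q/2}$ PS on $q$ qubits and a state $\hat\rho\succeq2^{-q-1}\hat I$ such that $|\mu_i|\geq p^{-1/\kappa}$ for all $i$, while every group has at most $a=2^{o(q)}$ members.
\end{theorem}

The PS will be logical operators of a Gottesman--Kitaev--Preskill (GKP) code built on a random symplectic lattice \cite{GKP,Harrington}. The state is obtained by measuring the syndrome of the oscillator vacuum, a procedure known to give magic states for one mode \cite{Baragiola}.

Let $\omega(u,v)=u^{\rm T}Jv$ be the standard symplectic form on $\R^{2q}$. A lattice $\Lambda\subset\R^{2q}$ is \emph{symplectic} if it has covolume one and $\omega$ takes integer values on it. The following fact is proved in App.~\ref{app:lattices}.

\begin{proposition}
\label{prop:lattice}
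Fix $1<\tau<2^{3/4}$. For every large $q$ there is a symplectic lattice $\Lambda\subset\R^{2q}$ such that the set $S=\{v\in\Lambda:|v|^2\leq\tau q/(\pi e)\}$ has two properties. First, $|S|\geq\tau^q/q$. Second, every subset of $S$ on which $\omega$ takes only even values has at most $a=2^{o(q)}$ elements.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\tau<2^{3/4}$ such that
\begin{equation}
\label{eq:tau}
\frac{\ln\tau}{\kappa}>\frac{\tau}{4e},
\qquad
\ln\tau-\frac{\tau}{4e}>\frac{\ln2}{2}.
\end{equation}
This is possible because at $\tau=2^{3/4}$ the two conditions read $\kappa<\kappa_0$ and $0.365\ldots>0.346\ldots$. Take $\Lambda$ and $S$ from Proposition~\ref{prop:lattice}. Vectors in the same class modulo $2\Lambda$ have even $\omega$, so each class contains at most $a$ elements of $S$. Keep one element from each nonzero class that meets $S$. This leaves a set $S'$ of size $m\geq\tau^q2^{-o(q)}$.

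On $q$ oscillators with vacuum $|0\rangle$, scale the displacement operators so that
\begin{equation}
\label{eq:weyl}
\hat W(u)\hat W(v)=e^{i\pi\omega(u,v)/2}\,\hat W(u+v),
\qquad
\langle0|\hat W(v)|0\rangle=e^{-\pi|v|^2/4}.
\end{equation}
For $u,v\in\Lambda$, these operators commute if $\omega(u,v)$ is even and anticommute otherwise. Let $e_1,\dots,e_{2q}$ be a symplectic basis of $\Lambda$. Each $\hat W(e_k)^2=\hat W(2e_k)$ commutes with all $\hat W(v)$, $v\in\Lambda$, and so does its square root $\hat R_k$, defined by the spectral theorem. The unitaries $\hat W(e_k)\hat R_k^{-1}$ square to one and obey the commutation relations of $\hat X_1,\hat Z_1,\dots,\hat X_q,\hat Z_q$. The Hilbert space therefore factorizes into $q$ qubits and a remainder, with
\begin{equation}
\hat W(v)=\hat P_v\otimes\hat U_v\qquad(v\in\Lambda).
\end{equation}
Here $\hat P_v$ is the PS labelled by the coordinates of $v$ modulo two, and the $\hat U_v$ are commuting unitaries. The PS $\hat P_v$ with $v\in S'$ are distinct and non-identity, and any group among them has at most $a$ members.

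Measure all $\hat U_v$ on the vacuum. An outcome consists of phases $z_v$ and leaves the qubits in a state $\hat\sigma$. The average of $z_v\tr(\hat\sigma\hat P_v)$ over outcomes equals $\langle0|\hat W(v)|0\rangle$, which is at least $e^{-\tau q/(4e)}$ on $S'$. Hence some $\hat\sigma$ satisfies
\begin{equation}
\label{eq:sum}
\sum_{v\in S'}|\tr(\hat\sigma\hat P_v)|\geq m\,e^{-\tau q/(4e)} .
\end{equation}
As in Ref.~\cite{Stempin}, we pass from a sum to a threshold by sorting. Let $y_1\geq\dots\geq y_m$ be the terms of this sum. If $y_p<2p^{-1/\kappa}$ for all $p\geq2^{q/2}$, the sum is at most $2^{q/2}+4m^{1-1/\kappa}$. By Eq.~\eqref{eq:tau}, both terms are exponentially smaller than the right-hand side of Eq.~\eqref{eq:sum}. So $y_p\geq2p^{-1/\kappa}$ for some $p\geq2^{q/2}$. The first $p$ PS and the state $\hat\rho=(\hat\sigma+2^{-q}\hat I)/2$ have the required properties.
\end{proof}

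For these PS every schedule has $\sum_ix_i\leq a$. Thus $\chi_{\rm f}\geq p/a=\epsilon^{-\kappa+o(1)}$ at $\epsilon=p^{-1/\kappa}$. Lexicographic products multiply both $\chi_{\rm f}$ and the expectation values \cite{Stempin}, so $\chi(\epsilon^k)\geq\chi(\epsilon)^k$ for every integer $k\geq1$. Since $\chi$ is monotone, a single instance with exponent above $3.36$ gives the lower bound in Eq.~\eqref{eq:main} for all small $\epsilon$.

\section{Algorithm}
\label{sec:algorithm}

We now turn Theorem~\ref{thm:upper} into a protocol that estimates every $\mu_i$ to accuracy $\epsilon$, with failure probability $\delta$. As in the benchmarks of Ref.~\cite{Simon}, a double shot is charged twice as much as a single one:
\begin{equation}
M_{\rm eff}=M_{\rm single}+2M_{\rm double}.
\end{equation}
Each double shot returns, for every $i$, an outcome $\pm1$ with mean $\mu_i^2$. Let $b_i$ be the average of these outcomes, and let $s_i$ be an estimate of the sign of $\mu_i$ obtained from single shots. We use the estimators
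\begin{equation}
\label{eq:estimator}
\widetilde P_i=s_i\sqrt{\max(b_i,0)},
\qquad
\widetilde O=\sum_ic_i\widetilde P_i .
\end{equation}
When the sign is correct,
\begin{equation}
\label{eq:root}
|\widetilde P_i-\mu_i|\leq\frac{|b_i-\mu_i^2|}{|\mu_i|}.
\end{equation}

The three steps below follow the template of Refs.~\cite{Huang21,King}. What is new is the number of shots that suffices in the last step.
\begin{enumerate}
\item Take $M_{\rm double}=\lceil32\epsilon^{-4}\ln(4p/\delta)\rceil$ double shots. Retain the PS with $b_i\geq3\epsilon^2/4$, and set $\widetilde P_i=0$ for the others.
\item Find the schedule that maximizes the smallest coverage of the retained PS. This is a linear program that depends only on their commutation relations.
\item Measure $M_{\rm single}=\lceil4\ln(2p/\delta)/(\epsilon^2f(\epsilon/\sqrt2))\rceil$ groups drawn independently from this schedule. For each retained PS, let $s_i$ be its majority outcome and apply Eq.~\eqref{eq:estimator}.
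\end{enumerate}

\begin{corollary}
\label{cor:shots}
For any list of PS and any state, with probability at least $1-\delta$ the protocol returns $|\widetilde P_i-\mu_i|\leq\epsilon$ for all $i$. Its cost is $M_{\rm eff}=O\big(\epsilon^{-3}e^{\sqrt2/\epsilon}\log(2p/\delta)\big)$, independently of $q$.
\end{corollary}

\begin{proof}
By Hoeffding's inequality, $|b_i-\mu_i^2|\leq\epsilon^2/4$ for all $i$, except with probability $\delta/2$. The discarded PS then have $|\mu_i|<\epsilon$. The retained ones have $|\mu_i|\geq\epsilon/\sqrt2$, so by Eq.~\eqref{eq:root} it is enough that their signs are correct. Theorem~\ref{thm:upper} shows that the schedule of step 2 gives each of them coverage $x_i\geq f(\epsilon/\sqrt2)$.

Let $Y$ be $+1$, $-1$ or $0$ when a shot returns the correct sign of $\mu_i$, returns the wrong sign, or omits $\hat P_i$. Then
\begin{equation}
\inf_{\lambda>0}\E\,e^{-\lambda Y}=1-x_i+x_i\sqrt{1-\mu_i^2}\leq e^{-x_i\mu_i^2/2}.
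\end{equation}
The majority is therefore wrong or tied with probability at most $e^{-M_{\rm single}x_i\epsilon^2/4}\leq\delta/(2p)$.
\end{proof}

With these measurements, the best previous guarantee for arbitrary lists was $(2q+1)^{O(1/\epsilon^2)}\log p$ shots \cite{King}. Our improvement concerns shots only, since the linear program can be exponentially large. A polynomial dependence on $1/\epsilon$ is known when one also allows reference states \cite{Chen,King} or weak measurements with feedback \cite{Li}. Both lie outside the Clifford setting considered here.

\section{Analytical results}
\label{sec:results}

In this section we compare the double scheme with single-copy protocols on the task of Ref.~\cite{Simon}, the estimation of one observable. By a \emph{single-copy Clifford protocol} we mean one that measures each copy with a POVM whose elements are nonnegative multiples of stabilizer projectors. Each POVM may depend on the observable and on all earlier outcomes, and the final estimate may be any function of the data. This class contains all grouping methods, Pauli and Clifford shadows, AEQuO, and the protocol of Ref.~\cite{Simon} with the double scheme turned off.

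Take the PS and the state of Theorem~\ref{thm:lower} with $\kappa=3.36$. So that there is something to estimate, let the input be
\begin{equation}
\label{eq:family}
\hat\rho_\xi=\hat\rho+2^{-q}\sum_{i=1}^p\xi_i\hat P_i ,
\end{equation}
where the unknown $\xi_i\in[-\frac1{4p},\frac1{4p}]$ are independent, with density $4p\cos^2(2\pi p\xi_i)$. Then $\hat\rho_\xi\succeq2^{-q-2}\hat I$ and $\tr(\hat\rho_\xi\hat P_i)=\mu_i+\xi_i$. We write $(\Delta\widetilde O)^2$ for the mean of $[\widetilde O-\tr(\hat\rho_\xi\hat O)]^2$ over $\xi$ and the measurement outcomes.

\begin{theorem}
\label{thm:gain}
Let $q$ be large, let the budget be $M_{\rm eff}=M\geq p^3$, and let $\hat O=\sum_ic_i\hat P_i$ with $c_i=\pm1$. For every choice of the $c_i$, every single-copy Clifford protocol has
\begin{equation}
\label{eq:single}
(\Delta\widetilde O)^2\geq\frac{p^2}{162\,a^2M}.
\end{equation}
For at least $90\%$ of the choices of the $c_i$, the estimator in Eq.~\eqref{eq:estimator}, with half of the budget spent on double shots, has
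\begin{equation}
\label{eq:double}
(\Delta\widetilde O)^2\leq\frac{210\,p^{1+2/\kappa}}{M}.
\end{equation}
The ratio of the two bounds is at least $p^{0.4}\geq2^{q/5}$.
\end{theorem}

\begin{proof}
For Eq.~\eqref{eq:single} we use the van Trees argument \cite{Gill}. Let $\partial=\sum_ic_i\,\partial/\partial\xi_i$, and let $\Sigma$ be $\partial$ applied to the logarithm of the joint density of $\xi$ and the data. The prior vanishes on the boundary of its support, so integration by parts gives
\begin{equation}
\E\big[(\widetilde O-\tr(\hat\rho_\xi\hat O))\,\Sigma\big]=\partial\tr(\hat\rho_\xi\hat O)=p .
\end{equation}
By the Cauchy--Schwarz inequality, $(\Delta\widetilde O)^2\geq p^2/\E\Sigma^2$. The variable $\Sigma$ has one term from the prior and one from each shot. Each shot term has mean zero given $\xi$ and the earlier outcomes, so the second moments add. The prior contributes $16\pi^2p^2$ for each of the $p$ parameters.

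Consider one shot, with POVM elements $\hat E$. The trace $\tr(\hat E\hat P_i)$ equals $\pm\tr\hat E$ if $\pm\hat P_i$ is in the stabilizer of $\hat E$, and vanishes otherwise. The PS in a stabilizer commute, so $|\tr(\hat E\hat O)|\leq a\tr\hat E$. The shot therefore contributes
\begin{equation}
\sum_{\hat E}\frac{[2^{-q}\tr(\hat E\hat O)]^2}{\tr(\hat E\hat\rho_\xi)}
\leq4a^2\sum_{\hat E}2^{-q}\tr\hat E=4a^2 .
\end{equation}
Hence $\E\Sigma^2\leq16\pi^2p^3+4a^2M\leq162\,a^2M$, which proves Eq.~\eqref{eq:single}.

For Eq.~\eqref{eq:double}, take $\lfloor M/4\rfloor\geq M/5$ double shots, and measure each PS alone $\lfloor M/(2p)\rfloor\geq M/(4p)$ times to find its sign by majority. Put $\epsilon=p^{-1/\kappa}\geq p^{-1/2}$, so that $|\mu_i+\xi_i|\geq\epsilon/2$. By Eq.~\eqref{eq:root}, the outcomes with a correct sign contribute at most $20/(M\epsilon^2)$ to the mean squared error of $\widetilde P_i$. A wrong sign gives a squared error of at most $4$. By Hoeffding's inequality its probability is at most $e^{-M\epsilon^2/(32p)}\leq e^{-M^{1/3}/32}$. For large $q$, each $\widetilde P_i$ thus has mean squared error at most $21/(M\epsilon^2)$.

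Neither these measurements nor the law of $\xi$ depends on the $c_i$. Averaging over uniformly random $c_i$ therefore removes all cross terms and bounds the average of $(\Delta\widetilde O)^2$ by $21p/(M\epsilon^2)$. Markov's inequality gives Eq.~\eqref{eq:double}. The last claim follows from $1-2/\kappa>0.404$ and $a=p^{o(1)}$.
\end{proof}

Measuring one PS per shot already achieves an error of order $p^2/M$. On these instances, then, no grouping or allocation strategy improves on the naive one by more than a factor $p^{o(1)}$. The gain of the double scheme persists as $M\to\infty$. No expectation value vanishes here, so the square-root overhead observed in Ref.~\cite{Simon} does not occur. The restriction to Clifford protocols matters, since measuring $\hat O$ in its own eigenbasis would avoid grouping altogether.

Theorem~\ref{thm:upper} shows that, string by string, a large gain requires a small expectation value. For $0<|\mu_i|<1$ and $M\to\infty$, its schedule estimates $\mu_i$ with variance at most $(1-\mu_i^2)/(f(\mu_i)M)$. The estimator in Eq.~\eqref{eq:estimator}, with almost all of the budget spent on double shots, has asymptotic variance $(1-\mu_i^4)/(2\mu_i^2M)$. The ratio is at most $2\mu_i^2/[(1+\mu_i^2)f(\mu_i)]$, whatever $p$ and $q$ are. For $|\mu_i|\geq1/2$ this is below $2.2$.

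\section{Conclusions}
\label{sec:conclusions}

We have shown that the double scheme can outperform all single-copy Clifford protocols by a factor exponential in the number of qubits. We have also shown that the PS with expectation values above a fixed threshold can always be covered by a bounded fractional number of commuting groups, and that this number can grow as fast as $\epsilon^{-3.36}$.

The examples are asymptotic and are obtained by a probabilistic argument. We do not know whether their states can be prepared efficiently, and we make no claim about gains for molecular Hamiltonians. Explicit small instances, and a fast way to find the schedules of Theorem~\ref{thm:upper}, would both be of practical interest. The main open problem is to close the gap in Eq.~\eqref{eq:main}. If Proposition~\ref{prop:lattice} held for all $\tau<2$, the exponent would rise to $2e\ln2\approx3.77$. Our proof stops at $2^{3/4}$ because it counts only linearly independent vectors.

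\begin{thebibliography}{99}
\small
\bibitem{Verteletskyi} V. Verteletskyi, T.-C. Yen, and A. F. Izmaylov, J. Chem. Phys. \textbf{152}, 124114 (2020).
\bibitem{Crawford} O. Crawford \emph{et al.}, Quantum \textbf{5}, 385 (2021).
\bibitem{Xu26} Z.-P. Xu, Q. Ye, J. Wang, G. Ko{\ss}mann, A. Winter, and R. Schwonnek, \emph{Optimal strategies for shadow tomography with limited resources}, arXiv:2608.08429.
\bibitem{Shlosberg} A. Shlosberg \emph{et al.}, \emph{Adaptive estimation of quantum observables}, Quantum \textbf{7}, 906 (2023).
\bibitem{Huang20} H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. \textbf{16}, 1050 (2020).
\bibitem{Huang21} H.-Y. Huang, R. Kueng, and J. Preskill, Phys. Rev. Lett. \textbf{126}, 190505 (2021).
\bibitem{Chen} S. Chen, W. Gong, and Q. Ye, \emph{Optimal tradeoffs for estimating Pauli observables}, Proc. FOCS (2024).
\bibitem{King} R. King, D. Gosset, R. Kothari, and R. Babbush, \emph{Triply efficient shadow tomography}, PRX Quantum \textbf{6}, 010336 (2025).
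\bibitem{Simon} R. P. A. Simon, Z. Shi, C. Nation, A. Jena, and L. Dellantonio, \emph{Enhanced measurements on quantum computers via the simultaneous probing of non-commuting Pauli operators}, arXiv:2509.01482.
\bibitem{Yano} H. Yano \emph{et al.}, \emph{Quantum expectation value estimation by doubling the number of qubits}, arXiv:2412.14466.
\bibitem{Senge} S. Senge, \emph{LAIF: Autoresearch for the rest of us}, arXiv:2612.01141, Sec.~10.30.39.
\bibitem{Stempin} J. Stempin, S. Llorens, and F. Huber, \emph{Counterexamples to the fractional coloring conjecture for triply efficient shadow tomography}, arXiv:2608.20113.
\bibitem{Xu24} Z.-P. Xu, R. Schwonnek, and A. Winter, \emph{Bounding the joint numerical range of Pauli strings by graph parameters}, PRX Quantum \textbf{5}, 020318 (2024).
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{Harrington} J. Harrington and J. Preskill, Phys. Rev. A \textbf{64}, 062301 (2001).
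\bibitem{Baragiola} B. Q. Baragiola \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 200502 (2019).
\bibitem{Li} D. Li, \emph{The one and the many: Polynomial-time shadow tomography}, arXiv:2612.32995.
\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\bibitem{Buser} P. Buser and P. Sarnak, Invent. Math. \textbf{117}, 27 (1994).
\bibitem{Banaszczyk} W. Banaszczyk, Math. Ann. \textbf{296}, 625 (1993).
\bibitem{Regev} O. Regev and N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. Math. \textbf{199}, 1 (2024).
\bibitem{Kelmer} D. Kelmer and S. Yu, \emph{The second moment of the Siegel transform in the space of symplectic lattices}, arXiv:1802.09645.
\bibitem{Rogers} C. A. Rogers, Acta Math. \textbf{94}, 249 (1955).
\bibitem{Holm} K. Holm and S. Kim, \emph{Explicit second moments of symplectic Siegel transforms}, arXiv:2610.03499.
\bibitem{Borel} A. Borel and Harish-Chandra, Ann. Math. \textbf{75}, 485 (1962).
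\bibitem{Shapira} U. Shapira and B. Weiss, \emph{A volume estimate for the set of stable lattices}, C. R. Math. \textbf{352}, 875 (2014).
\end{thebibliography}

\appendix

\section{Random symplectic lattices}
\label{app:lattices}

Here we prove Proposition~\ref{prop:lattice}. Throughout, $N=2q$ and $q$ is large. The lattice $\Lambda$ is drawn from the unique invariant probability measure on the space $\mathrm{Sp}(N,\R)/\mathrm{Sp}(N,\Z)$ of symplectic lattices \cite{Buser}.

For a sublattice $\Delta$ with real span $V$, let $\det\Delta$ be its covolume in $V$, with $\det\{0\}=1$. Let $V^\omega$ be the symplectic complement of $V$. We call $\Delta$ \emph{primitive} if $\Delta=\Lambda\cap V$. We call it \emph{$d$-sparse} if, for every $k$, each of its sublattices of rank $k$ has determinant at least $d^k$. Put
\begin{equation}
\Theta_s(\Delta)=\sum_{w\in\Delta}e^{-\pi s^2|w|^2},
\qquad
B_\gamma=\Big\{v\in\R^N:|v|^2\leq\frac{\gamma q}{\pi e}\Big\}.
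\end{equation}
We use five known facts, in which $\Delta$ has rank $l\leq N$.
\begin{itemize}
\item[(F1)] If $\Delta$ is primitive, $\Lambda\cap V^\omega$ has rank $N-l$ and determinant $\det\Delta$. This is lattice duality, since the dual of $\Lambda$ is $J\Lambda$.
\item[(F2)] If $l\geq1$, $\Delta$ has a nonzero vector of length at most $\sqrt l\,(\det\Delta)^{1/l}$ (Minkowski).
\item[(F3)] $\Theta_s(\Delta)\leq s^{-l}\Theta_1(\Delta)$ for $0<s\leq1$ \cite{Banaszczyk}.
\item[(F4)] If $\Delta$ is $d$-sparse, $\Theta_s(\Delta)\leq3/2$ for $s\geq10(\log_2N+2)/d$. This is the reverse Minkowski theorem \cite{Regev}.
\item[(F5)] The expected number of primitive vectors of $\Lambda$ in a measurable set is its volume divided by $\zeta(N)$. This is Siegel's formula for symplectic lattices; see Ref.~\cite{Kelmer}.
\end{itemize}

\subsection{A mean value inequality}

We need to count tuples of almost $N$ vectors. For general lattices this is done with Rogers' formula \cite{Rogers}, whose symplectic analogue is known for pairs \cite{Kelmer,Holm}. The next lemma lets us add one vector at a time.

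Fix a rank $0\leq l<N$. We say that a quantity $Q(\Delta,\Lambda)\geq0$ is at most $Q'(\Delta)$ \emph{on average} if
\begin{equation}
\label{eq:average}
\E\sum_\Delta\Phi(\Delta)\,Q(\Delta,\Lambda)\leq\E\sum_\Delta\Phi(\Delta)\,Q'(\Delta)
\end{equation}
for every measurable $\Phi\geq0$ that depends only on the set $\Delta\subset\R^N$. The sums run over the primitive sublattices of rank $l$.

\begin{lemma}
\label{lem:mean}
Let $h$ be a centred Gaussian function on $\R^N$, possibly depending measurably on $\Delta$, and let $\check h(w)=\int h(v)e^{2\pi i\omega(w,v)}dv$. Then $\sum_{v\in\Lambda\setminus\Delta}h(v)$ is at most $\sum_{w\in\Delta}\check h(w)$ on average.
\end{lemma}

\begin{proof}
We first reduce to a fixed $\Delta$. Spread $\Phi(\Delta)$ evenly over the finitely many ordered bases of $\Delta$ of smallest total length. Writing $\Lambda=g\Z^N$, both sides of Eq.~\eqref{eq:average} become sums over primitive $l$-tuples in $\Z^N$, which we split into orbits of $\mathrm{Sp}(N,\Z)$. Let $G_0\subseteq\mathrm{Sp}(N,\R)$ be the subgroup that fixes a representative tuple. It is defined over $\mathbb Q$ and is a semidirect product of a symplectic group and a unipotent group. Such a group has no nontrivial characters, so $G_0/G_0(\Z)$ has finite invariant volume \cite{Borel}.

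Unfolding expresses the contribution of the orbit as an integral over $gG_0$ of an average over $\Lambda=gk\Z^N$, with $k\in G_0/G_0(\Z)$. In this inner average $\Delta$ is fixed, and the law of $\Lambda$ is invariant under all symplectic maps that fix $V$ pointwise. It suffices to prove the inequality for such a law.

For a linear functional $u$ on $V$, let
\begin{equation}
A_u=\{v\in\R^N:\omega(w,v)=u(w)\text{ for all }w\in V\},
\end{equation}
which is a translate of $V^\omega$. Every vector of $\Lambda$ lies in some $A_u$ with $u$ in the dual lattice $\Delta^*$. By (F1), a nonempty $\Lambda\cap A_u$ is a translate of a lattice of covolume $\det\Delta$. We claim that for continuous $\phi\geq0$,
\begin{equation}
\label{eq:fibre}
\E\sum_{v\in(\Lambda\cap A_u)\setminus V}\phi(v)\leq\frac1{\det\Delta}\int_{A_u}\phi .
\end{equation}

By a partition of unity, we may assume that $\phi$ is supported in a small closed ball $K\subset A_u\setminus V$ with centre $v_0$. Since $v_0\notin V$, some $y_0\in V^\omega$ has $\omega(y_0,v_0)>0$. Draw $y\in V^\omega$ from a continuous density supported near $y_0$. For small enough supports, $\omega(y,v)>0$ for all $v\in K$. The transvection
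\begin{equation}
T_{y,r}v=v+r\,\omega(y,v)\,y\qquad(r>0)
\end{equation}
is symplectic, fixes $V$ pointwise, and maps $A_u$ to itself preserving volume. For $v\in K$, the map $y\mapsto\omega(y,v)y$ is a diffeomorphism of the half-space $\{\omega(\cdot,v)>0\}$ of $V^\omega$. So $\omega(y,v)y$ has a density $\varrho_v$, which is jointly continuous in $v$ and its argument and is supported in a fixed compact set. It follows that
\begin{equation}
\phi_r(z):=\E_y\,\phi(T_{y,r}^{-1}z)=\int_K\phi(v)\,r^{-(N-l)}\varrho_v\Big(\frac{z-v}{r}\Big)dv ,
\end{equation}
because both sides are continuous densities of the image of $\phi(v)dv$ under the random map $T_{y,r}$.

Let $Z(\phi)$ be the sum of $\phi$ over $\Lambda\cap A_u$. For each $\Lambda$, convergence of Riemann sums gives $\lim_{r\to\infty}Z(\phi_r)\leq\int\phi/\det\Delta$. By invariance, $Z(\phi\circ T_{y,r}^{-1})$ has the same law as $Z(\phi)$. For any $c>0$, Jensen's inequality therefore gives
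\begin{equation}
\E\min(Z(\phi),c)\leq\E\min(Z(\phi_r),c).
\end{equation}
Letting $r\to\infty$ by bounded convergence, and then $c\to\infty$, proves Eq.~\eqref{eq:fibre}.

Finally, take $\phi=h$ and sum Eq.~\eqref{eq:fibre} over $u\in\Delta^*$. Since $J$ is orthogonal, the Fourier transform of $u\mapsto\int_{A_u}h$ at $w\in V$ is $\check h(w)$. By Poisson summation the total is $\sum_{w\in\Delta}\check h(w)$.
\end{proof}

We use the lemma in two forms. First, with $s^2=\gamma/e$, the indicator function of $B_\gamma$ is at most $h(v)=e^qe^{-\pi|v|^2/s^2}$, and $\check h(w)=\gamma^qe^{-\pi s^2|w|^2}$. Hence
\begin{equation}
\label{eq:ball}
|(\Lambda\setminus\Delta)\cap B_\gamma|\leq\gamma^q\,\Theta_{\sqrt{\gamma/e}}(\Delta)\quad\text{on average.}
\end{equation}

Second, split $v=v_\parallel+v_\perp$ orthogonally, with $v_\parallel\in V$. For $R\geq r>0$, take $h(v)=e^{-\pi|v_\parallel|^2/R^2-\pi|v_\perp|^2/r^2}$, for which $\check h(w)\leq R^lr^{N-l}e^{-\pi r^2|w|^2}$. Multiply by $R^{-l}\det\Delta$ and let $R\to\infty$. The contribution of each coset $v+\Delta$ tends to $e^{-\pi|v_\perp|^2/r^2}$. Every primitive $\Delta'\supset\Delta$ of rank $l+1$ is generated by $\Delta$ and such a coset, with $|v_\perp|=\det\Delta'/\det\Delta$. By Fatou's lemma,
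\begin{equation}
\label{eq:quotient}
\Big|\Big\{\Delta':\frac{\det\Delta'}{\det\Delta}\leq r\sqrt q\Big\}\Big|
\leq e^{\pi q}\,r^{N-l}\,\Theta_r(\Delta)\det\Delta\quad\text{on average.}
\end{equation}

\subsection{Absence of dense sublattices}

The next lemma will exclude large sets of short vectors of low rank. An analogous estimate for general random lattices appears in Ref.~\cite{Shapira}.

\begin{lemma}
\label{lem:sparse}
Let $D=q^{1/30}$. With probability at least $1-2^{-q}$, every sublattice of $\Lambda$ of rank $j\leq q$ has determinant at least $D^j$.
\end{lemma}

\begin{proof}
Consider chains $\{0\}=\Delta_0\subset\dots\subset\Delta_j$ of primitive sublattices, where $\Delta_l$ has rank $l$ and $1\leq j\leq q$. Put $r_l=\det\Delta_{l+1}/(\sqrt q\det\Delta_l)$. Call a chain \emph{admissible} if $\Delta_l$ is $D$-sparse and $r_l\leq D$ for all $l<j$. Give it the weight
\begin{equation}
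\mathcal W=\prod_{l=0}^{j-1}\frac{r_l^{-(N-2l-1)}}{\det\Delta_l}.
\end{equation}
We bound the expected total weight, and then show that a dense sublattice produces a chain of much larger weight.

If $\Delta_l$ is $D$-sparse and $r\leq D$, then (F3) and (F4) give $\Theta_r(\Delta_l)\leq\frac32(D/r)^l$. By Eq.~\eqref{eq:quotient}, the extensions of $\Delta_l$ with $r/2<r_l\leq r$ contribute a total weight factor of at most $\frac32e^{\pi q}2^{N-1}D^lr$ on average. Summing over $r=D,D/2,D/4,\dots$ gives at most $\frac32(4e^\pi)^qD^{l+1}\leq(100D)^q$. The total weight of the admissible chains that end in $\Delta_l$ depends only on $\Delta_l$, so we can iterate:
\begin{equation}
\label{eq:weight}
\E\sum_{\substack{\text{admissible chains}\\ \text{of length }j}}\mathcal W\leq(100D)^{qj}.
\end{equation}

Now suppose that the conclusion fails, and let $j$ be the smallest rank at which it does. There is then a primitive $\Delta_j$ with $\det\Delta_j<D^j$, and all sublattices of smaller rank are $D$-sparse. Build a chain by Korkine--Zolotarev reduction: at each step, add a vector of $\Delta_j$ with the shortest nonzero component orthogonal to $\Delta_l$. Put $\lambda_l=\ln(\det\Delta_l/D^l)$, so that $\lambda_0=0$, $\lambda_l\geq0$ for $l<j$, and $\lambda_j<0$. Applying (F2) to the projection of $\Delta_j$ orthogonal to $\Delta_l$ gives $r_l\leq De^{-\lambda_l/(j-l)}$. The chain is thus admissible. Since $\ln r_l=\lambda_{l+1}-\lambda_l+\ln D-\frac12\ln q$, we also obtain
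\begin{equation}
(j-l)\lambda_{l+1}-(j-l-1)\lambda_l\leq\frac{j-l}{2}\ln q .
\end{equation}
Summed over $l=0,\dots,j-2$, the left-hand sides give $2\sum_{l<j}\lambda_l$. Hence $\sum_{l<j}\lambda_l\leq\frac18(j^2+j)\ln q$. The weight of this chain satisfies
\begin{align}
\ln\mathcal W
&=j(N-j)\Big(\frac{\ln q}{2}-\ln D\Big)-\frac{j(j-1)}{2}\ln D-(N-2j+1)\lambda_j-3\sum_{l<j}\lambda_l
\nonumber\\
&\geq\Big(qj-\frac78j^2-\frac38j\Big)\ln q-Nj\ln D
\;\geq\;j\Big(\frac{q-3}{8}\ln q-2q\ln D\Big),
\end{align}
where the last step uses $j\leq q$. By Eq.~\eqref{eq:weight} and Markov's inequality, the failure probability is at most
\begin{equation}
\sum_{j\geq1}\big(100^qD^{3q}q^{-(q-3)/8}\big)^j=\sum_{j\geq1}\big(100^q\,q^{3/8-q/40}\big)^j\leq2^{-q}
\end{equation}
for large $q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lattice}}

Since $\tau<2^{3/4}$, we can fix $\eta\in(0,1/2)$ with
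\begin{equation}
\label{eq:eta}
2(1-\eta)\ln(2/\tau)>\tfrac12\ln2 .
\end{equation}
Put $t=\lfloor(1-\eta)N\rfloor$. Call a subset of $S=\Lambda\cap B_\tau$ \emph{even} if $\omega$ takes only even values on it. We treat even subsets of rank below $t$ and of rank at least $t$ separately, and then bound $|S|$ from below.

\paragraph{Low rank.}
Assume the conclusion of Lemma~\ref{lem:sparse}. By (F1), a sublattice of rank $j$ with $q<j\leq t$ has determinant at least $D^{N-j}\geq D^{\eta j}$. Every sublattice $\Delta$ of rank at most $t$ is therefore $D^\eta$-sparse. By (F4),
\begin{equation}
\label{eq:theta}
\Theta_s(\Delta)\leq\tfrac32\qquad\text{for all }s\geq s_0:=10(\log_2N+2)/D^\eta=o(1).
\end{equation}
Each vector of $S$ contributes at least $e^{-s_0^2q}$ to $\Theta_{s_0}$. Any subset of $S$ of rank below $t$ thus has at most $a:=\frac32e^{s_0^2q}=2^{o(q)}$ elements.

\paragraph{High rank.}
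Put $s=\sqrt{\tau/(2e)}$. Let $\mathcal E$ be the set of symplectic lattices $\Lambda'$ that contain independent vectors $v_1,\dots,v_t\in B_{\tau/2}$ such that $\Theta_s(\Lambda'\cap\mathrm{span}(v_1,\dots,v_l))\leq\frac32$ for all $l<t$. Applying Eq.~\eqref{eq:ball} $t$ times bounds the expected number of such tuples, and gives
\begin{equation}
\Pr[\mathcal E]\leq\big[\tfrac32(\tau/2)^q\big]^t .
\end{equation}

The classes modulo $2\Lambda$ of an even subset lie in a Lagrangian subspace $L$ of $\Lambda/2\Lambda\cong\mathbb F_2^{N}$. The preimage $\Lambda_L\subset\Lambda$ of $L$ has covolume $2^q$, and $\omega$ is even on it. So $\Lambda_L/\sqrt2$ is again a symplectic lattice. If the subset has rank at least $t$ and Eq.~\eqref{eq:theta} holds, then $\Lambda_L/\sqrt2\in\mathcal E$, because $s/\sqrt2\geq s_0$ for large $q$.

When $L$ is chosen uniformly at random, the law of $\Lambda_L/\sqrt2$ is invariant under $\mathrm{Sp}(N,\R)$. By uniqueness it equals the law of $\Lambda$. There are $\prod_{k=1}^q(2^k+1)\leq3\cdot2^{q(q+1)/2}$ Lagrangian subspaces. By Eq.~\eqref{eq:eta},
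\begin{equation}
\Pr\big[\Lambda_L/\sqrt2\in\mathcal E\text{ for some }L\big]
\leq3\cdot2^{q(q+1)/2}\big[\tfrac32(\tau/2)^q\big]^t=e^{-\Omega(q^2)} .
\end{equation}
Hence, except with probability $O(2^{-q})$, every even subset of $S$ has rank below $t$ and at most $a$ elements.

\paragraph{Size of $S$.}
Let $Y$ count the pairs $\pm v$ of primitive vectors in $S$ with $|v|\geq1$. The volume of $B_\tau$ is $(\tau q/e)^q/q!$, so (F5) gives $\E Y\sim\tau^q/(2\sqrt{2\pi q})$. For $|v|\geq1$, the sum $\Theta_{\sqrt{\tau/e}}(\Z v)$ is bounded by a constant. Equation~\eqref{eq:ball} with $l=1$ therefore gives $\E[Y(Y-1)]=O(\tau^q)\,\E Y$. By the Paley--Zygmund inequality,
\begin{equation}
\Pr\big[Y\geq\tfrac12\E Y\big]\geq\frac{(\E Y)^2}{4\,\E Y^2}=\Omega(q^{-1/2}).
\end{equation}
On this event $|S|\geq2Y\geq\tau^q/q$. Its probability exceeds the failure probability $O(2^{-q})$ found above, so some lattice has both properties. \qed

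\end{document}
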